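\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\noindent}
\newcommand{\step}[1]{\par\noindent{\bf #1}\par\noindent}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Beyond the contraction family\\ for porous medium\\ and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
{\small Chmaycem, Jazar and Monneau proved that $\int|U^\alpha-V^\alpha|^p$ is nonincreasing for two solutions of $mU_t=\Delta U^m$, when $0<m<2$ and $(\alpha,p)$ lies in an explicit set. For $m\neq1$ above the critical exponent, we extend the estimate, up to a constant, to a strictly larger set. For $\alpha=1/p$ we prove it in time average for every $m>1$, in the optimal range $p<m/(m-1)$. We also classify all local contractions. Apart from $L^1$, there is none for $m\ge2$, and for $m\ge3$ the estimate at fixed time fails with any constant.}

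\medskip
\noindent{\small{\bf AMS Classification:} 35K55, 35K65, 35B35.}\\
{\small{\bf Keywords:} contraction, Hellinger distance, porous medium equation, fast diffusion.}

\section{Introduction}

The purpose of this paper is to find out how far the contraction family of \cite{CJM} extends. Given $m>0$ and $d\ge1$, the equation under study is
\begin{equation}\label{pme}
mU_t=\Delta U^m\quad\mbox{in}\quad Q=(0,+\infty)\times\R^d .
\end{equation}
It describes porous medium flow when $m>1$ and fast diffusion when $m<1$. Throughout,
$$n=m-1,\qquad m_c=\max\left(0,\frac{d-2}{d}\right).$$

\begin{defi}{\bf (Solutions)}\\
A solution with bounded initial datum $U_0\ge0$ is a bounded function $U\ge0$ which satisfies (\ref{pme}) and the initial condition in the sense of distributions.
\end{defi}
Such a solution exists and is unique, and ordered data give ordered solutions. It is continuous in $Q$, and up to $t=0$ if $U_0$ is continuous. Moreover (see \cite{BCP,HP,S,V}):
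\begin{itemize}
\item[(S)] if uniformly bounded data converge in $L^1_{loc}(\R^d)$, then the corresponding solutions converge locally uniformly in $Q$.
\end{itemize}
Unless otherwise stated, data are taken in $L^1(\R^d)\cap L^\infty(\R^d)$.

The classical contractions for (\ref{pme}) are those in $L^1$, in $H^{-1}$ and in the $2$-Wasserstein distance \cite{O,V}. For $m>1$ and $d\ge2$, the exact range of contractive Wasserstein distances was recently found by Huang and Liu \cite{HL}. In $L^p$, contraction is known to fail for $m\ge2$ and large $p$ \cite[Theorem A.5]{V}. Chmaycem, Jazar and Monneau \cite{CJM} discovered that for $0<m<2$, two solutions satisfy
\begin{equation}\label{lip}
\left\|\left(V(t)^\alpha-U(t)^\alpha\right)_+\right\|_{L^p}\le C\left\|\left(V_0^\alpha-U_0^\alpha\right)_+\right\|_{L^p}\quad\mbox{for all }t\ge0,
\end{equation}
with $C=1$ and an explicit dissipation, provided $(\alpha,p)$ belongs to
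\begin{equation}\label{K}
K_{|n|}=\left\{(\alpha,p)\in(0,\infty)\times[1,\infty);\quad 4(1-\alpha)(\alpha p-1)\ge n^2(p-1)^2\right\}.
\end{equation}
For $0<|n|<1$ this is the set where $|n|\le\alpha\le1$ and $P_-(\alpha)\le p\le P_+(\alpha)$, with
$$P_\pm(\alpha)=1+\frac2{n^2}(1-\alpha)\left(\alpha\pm\sqrt{\alpha^2-n^2}\right).$$
For $m\ge2$ it reduces to the point $(1,1)$.

We go beyond $K_{|n|}$ by allowing $C>1$, and we reach all $m>1$ through the averaged estimate
\begin{equation}\label{avg}
\frac1T\int_0^T\left\|\left(V(t)^\alpha-U(t)^\alpha\right)_+\right\|_{L^p}^pdt\le C^p\left\|\left(V_0^\alpha-U_0^\alpha\right)_+\right\|_{L^p}^p\quad\mbox{for all }T>0 .
\end{equation}
In both estimates, $C$ must be independent of the solutions and of time. We also show that neither the constant nor the average can be avoided in general. The line $\alpha p=1$ plays a special role. It corresponds to the Hellinger distances, and for $m\neq1$ it meets $K_{|n|}$ only at $(1,1)$.

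We work with the linearized equation, as in Monneau's method of differential contractions \cite{M} and the Eulerian calculus of \cite{OW}. We use the relative entropy principle for linear equations \cite{MMP}, the positivity of $U+ntU_t$ \cite{BC}, and the Aronson--B\'enilan estimate \cite{AB}. The new ingredient is a family of relative entropies weighted by powers of $U/(U+ntU_t)$, whose dissipation matches a Hardy inequality.

Section 2 contains the statements. Section 3 reduces them to periodic and linear problems, and Section 4 proves the new estimates. Contractions are classified in Section 5, and the counterexamples are given in Section 6.

\section{Main results}

Our first result enlarges the admissible set.

\begin{theo}\label{th1}{\bf (Beyond the admissible set)}\\
Let $m_c<m<2$. Then (\ref{lip}) holds, with $C=C(m,d,\alpha,p)$, on the convex hull in the variables $(\alpha,1/p)$ of
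$$K_{|n|}\ \cup\ \left\{(1/p,p);\quad p\ge1,\ np\le1\right\}.$$
In particular, if $m\ne1$, it holds for $|n|\le\alpha\le1$ and $1/\alpha\le p\le P_+(\alpha)$. If $m_c<m\le1$, it holds for $\alpha=1/p$ and every $p\ge1$, with $C=\left(\frac2{2+nd}\right)^{1-1/p}$.
\end{theo}

The second result has no upper restriction on $m$, and its range of $p$ is optimal.

\begin{theo}\label{th2}{\bf (The whole porous medium range)}\\
Let $m>1$, $p\ge1$ and $\alpha=1/p$. Then (\ref{avg}) holds for some $C=C(m,d,p)$ if and only if
$$p<\frac m{m-1}.$$
\end{theo}

As in \cite{CJM}, bounds on derivatives follow. (Higher integrability of $U_t$ goes back to B\'enilan \cite{B}.)

\begin{cor}\label{cor}{\bf (Derivatives)}\\
Let $m>1$, $1<p<m/(m-1)$ and $u=U^{1/p}$. There is $C=C(m,d,p)$ such that for all $T>0$
$$\frac1T\int_0^T\!\!\int|tu_t|^p\le C\int U_0,\qquad \frac1T\int_0^T\!\!\int|\nabla u|^p\le C\int|\nabla U_0^{1/p}|^p,$$
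the second bound holding whenever $\nabla U_0^{1/p}\in L^p(\R^d)$.
\end{cor}

We turn to exact monotonicity. Let $\Phi:[0,\infty)^2\to[0,\infty)$ be continuous with $\Phi(u,u)=0$ for all $u$. We call $\Phi$ a \emph{contraction} if $\int\Phi(U(t),V(t))\le\int\Phi(U_0,V_0)$ for all pairs of solutions and all $t>0$.

\begin{theo}\label{th3}{\bf (Classification of the contractions)}\\
Let $m>0$.\\
{\bf i)} $\Phi$ is a contraction if and only if it is convex and, for every $\xi\in\R^2$,
\begin{equation}\label{crit}
u^n\xi_1^2\,\Phi_{uu}+(u^n+v^n)\xi_1\xi_2\,\Phi_{uv}+v^n\xi_2^2\,\Phi_{vv}\ge0\quad\mbox{in}\quad{\cal D}'((0,\infty)^2).
\end{equation}
{\bf ii)} For $\alpha>0$ and $p\ge1$, each of the functions $(v^\alpha-u^\alpha)_+^p$ and $|v^\alpha-u^\alpha|^p$ is a contraction if and only if $(\alpha,p)\in K_{|n|}$.\\
{\bf iii)} If $m\ge2$, the only contractions are $\Phi=c_+(v-u)_++c_-(u-v)_+$ with $c_\pm\ge0$.
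\end{theo}
The ``if'' part of ii) is the result of \cite{CJM}, where $K_{|n|}$ is also identified as the set on which the dissipation matrix is nonnegative. Part iii) shows that no other choice of $\Phi$ gets past $m=2$.

\begin{theo}\label{th4}{\bf (Failure with any constant)}\\
Let $m\neq1$, $\alpha>0$, $p\ge1$, and set
$$\theta=\frac{2(1-\alpha)}n,\qquad\Lambda_j=\left(\theta+2-\frac jp\right)\left(\theta+j-\frac jp\right)-\theta\left(j+\frac2n\right).$$
If $\Lambda_j>0$ for some $j\in\{1,\dots,d\}$, then (\ref{lip}) is false for every $C$. Moreover, it is false for every $C$ in each of the following cases:\\
{\bf a)} $\alpha=1$ and $p>1$;\\
{\bf b)} $m\ge3$ and $(\alpha,p)\ne(1,1)$;\\
{\bf c)} $m>1$, $\alpha p=1$ and $p>\max(1,\frac1n+\frac12)$;\\
{\bf d)} $m\le m_c$, $\alpha p=1$ and $p>1$.
\end{theo}
By scaling, the failure occurs at any prescribed time, with data bounded by $1$. Case a) says that for $m\ne1$ the flow is not even Lipschitz in $L^p$, for any $p>1$ and in any dimension. Case d) shows that the condition $m>m_c$ in Theorem \ref{th1} is sharp on the line $\alpha p=1$.

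We do not determine the whole set of $(\alpha,p)$ for which (\ref{lip}) holds with some constant. On the line $\alpha p=1$, the only case left open is $1<m<3$ with $\max(1,\frac1n)<p\le\frac1n+\frac12$.

\section{Reduction to the linearized equation}

Let $\T=(\R/L{\mathbb Z})^d$ with $L>0$ arbitrary. Smooth positive data on $\T$ give smooth positive solutions. These depend smoothly on parameters and converge uniformly to their mean as $t\to\infty$.

\begin{lem}\label{per}{\bf (Periodic solutions)}\\
Let $\Phi\ge0$ be continuous on $[0,\infty)^2$ and vanish on the diagonal.\\
{\bf i)} Assume that $\Phi(u,v)\le C_M|u-v|$ on $[0,M]^2$ for every $M$. Suppose that the inequality $\int\Phi(U(t),V(t))\le C\int\Phi(U_0,V_0)$, or its average over $(0,T)$, holds for smooth positive solutions on all tori. Then it holds on $\R^d$.\\
{\bf ii)} If $\Phi$ is a contraction, it is also one for smooth positive solutions on $\T$.
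\end{lem}

\pf{Lemma \ref{per}}
i) For data in $C_c^\infty(\R^d)$, we add $\varepsilon>0$ and periodize. As $L\to\infty$ and $\varepsilon\to0$, the right-hand sides converge, because $\Phi$ vanishes on the diagonal. The left-hand sides are handled by (S) and Fatou's lemma. General data are then approximated boundedly in $L^1$, and the bound on $\Phi$ gives the convergence of the right-hand sides.

ii) We set the periodic data to zero outside $[-R,R]^d$, with $R\in L{\mathbb N}$. Fix $t,\varepsilon>0$. There is $R_0$, independent of $R$, such that at time $t$ the new solutions are within $\varepsilon$ of the periodic ones on $[-R+R_0,R-R_0]^d$. Otherwise, translating by periods would contradict (S). We divide the contraction inequality by $(2R)^d$, and let $R\to\infty$ and then $\varepsilon\to0$.
\fin

We call $(U,w)$ a \emph{positive pair} if $U$ and $w$ are smooth and positive on $[0,\infty)\times\T$, $U$ solves (\ref{pme}), and
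\begin{equation}\label{lin}
w_t=\Delta(aw)\quad\mbox{with}\quad a=U^n .
\end{equation}

\begin{lem}\label{path}{\bf (From linear to nonlinear estimates)}\\
Let $\alpha\le1\le\alpha p$. If all positive pairs on all tori satisfy
\begin{equation}\label{linlip}
\|U(t)^{\alpha-1}w(t)\|_{L^p}\le C\|U_0^{\alpha-1}w_0\|_{L^p}\quad\mbox{for all }t\ge0,
\end{equation}
then (\ref{lip}) holds with the same $C$. Likewise, the averaged form of (\ref{linlip}) implies (\ref{avg}).
\end{lem}

\pf{Lemma \ref{path}}
Since $|v^\alpha-u^\alpha|^p\le|v-u|^{\alpha p}$, Lemma \ref{per} allows us to work on $\T$. Let $f=V_0^\alpha-U_0^\alpha$. For $r\in[0,1]$, let $U_r$ be the solution with datum $(U_0^\alpha+rf)^{1/\alpha}$. Let $D_r(t)$ be the linear map $U_r(0)^{\alpha-1}w_0\mapsto U_r(t)^{\alpha-1}w(t)$, where $w$ solves (\ref{lin}) along $U_r$. It preserves positivity, so (\ref{linlip}) bounds it on all of $L^p$. As $\partial_rU_r$ solves (\ref{lin}),
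$$V(t)^\alpha-U(t)^\alpha=\int_0^1D_r(t)f\,dr\le\int_0^1D_r(t)f_+\,dr .$$
We conclude by Minkowski's inequality, in $L^p(\T)$ or in $L^p((0,T)\times\T)$.
\fin

The next computation is the linearized form of the one in \cite{CJM}.

\begin{lem}\label{quad}{\bf (The constant one)}\\
Let $\alpha>0$ and $p\ge1$. Then (\ref{linlip}) holds with $C=1$ for all positive pairs if and only if $(\alpha,p)\in K_{|n|}$.
\end{lem}

\pf{Lemma \ref{quad}}
With $s=(\alpha-1)p$, an integration by parts gives
$$\frac d{dt}\int U^sw^p=-\int aU^sw^p\sum_{i=1}^dq(\partial_i\log U,\partial_i\log w),$$
where
$$q(X,Z)=s(s-1+pn)X^2+p\left(2s+(p-1)n\right)XZ+p(p-1)Z^2 .$$
So $q\ge0$ is sufficient. It is also necessary: take $(U_0,w_0)=(1,1)+\varepsilon\xi\cos x_1$ and let $\varepsilon\to0$. The determinant of $q$ is $\frac{p^2}4\left[4(1-\alpha)(\alpha p-1)-n^2(p-1)^2\right]$. This proves the claim for $p>1$. For $p=1$, the determinant is nonnegative only if $\alpha=1$, and then $q=0$.
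\fin

\section{The new estimates}

Let $(U,w)$ be a positive pair and $p>1$. We set
$$W=U+ntU_t,\qquad g=\frac wW,\qquad\sigma=\frac UW,\qquad\kappa=\frac{nd}{nd+2}.$$
The function $W$ is the derivative at $\lambda=1$ of the solutions $\lambda U(\lambda^nt,x)$. Hence it solves (\ref{lin}) with $W(0)=U_0$, and it is positive. We first recall the estimate of \cite{AB} in the form that we need.

\begin{lem}\label{ab}{\bf (Aronson--B\'enilan estimate)}\\
If $m>1$, then $W\ge(1-\kappa)U+nt\,a|\nabla U|^2/U$. If $m_c<m\le1$, then $W\le(1-\kappa)U$.
\end{lem}

\pf{Lemma \ref{ab}}
The case $n=0$ is trivial. Otherwise $a_t=a\Delta a+\frac1n|\nabla a|^2$, so that
$$W=U+tU\Delta a+nt\,a|\nabla U|^2/U .$$
The function $h=\Delta a$ solves $h_t=a\Delta h+2(1+\frac1n)\nabla a\cdot\nabla h+h^2+\frac2n|D^2a|^2$. The last two terms add up to at least $h^2/\kappa$ if $n>0$, and to at most $h^2/\kappa$ if $n<0$. Comparison with $-\kappa/t$ gives $h\ge-\kappa/t$ when $m>1$, and $h\le-\kappa/t$ when $m_c<m<1$.
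\fin

For $\gamma\in\R$ we introduce
$$E_\gamma=\int Wg^p\sigma^\gamma,\qquad I_\gamma=\int aWg^p\sigma^\gamma\left|\nabla\log(g^p\sigma^{\gamma-1})\right|^2,\qquad J_\gamma=\int aWg^p\sigma^\gamma|\nabla\log g|^2 .$$
The quantity to be estimated is $E_{1-p}=\int U^{1-p}w^p$. All the $E_\gamma$ have the same initial value $e_0=\int U_0^{1-p}w_0^p$.

\begin{lem}\label{ent}{\bf (Weighted entropies and a Hardy inequality)}\\
{\bf i)} For $\gamma\ne1$ and $t>0$,
\begin{equation}\label{id}
E_\gamma'=\frac\gamma{1-\gamma}I_\gamma-\frac{p(p-1+\gamma)}{1-\gamma}J_\gamma-\frac\gamma t\left(E_{\gamma-1}-E_\gamma\right).
\end{equation}
{\bf ii)} If $m>1$, then
\begin{equation}\label{hardy}
E_{\gamma-1}-E_\gamma\le\kappa E_\gamma+ntI_\gamma .
\end{equation}
\end{lem}

\pf{Lemma \ref{ent}}
i) Let ${\cal L}f=a\Delta f+2W^{-1}\nabla(aW)\cdot\nabla f$. The quotient by $W$ of any solution of (\ref{lin}) solves $f_t={\cal L}f$. This applies to $g$ and to $(\sigma-1)/t=-nU_t/W$. Therefore
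$$g_t={\cal L}g,\qquad\sigma_t={\cal L}\sigma+\frac{\sigma-1}t .$$
For $\Theta=g^p\sigma^\gamma$ we have $\int\left(W{\cal L}\Theta+W_t\Theta\right)=\int\Delta(aW\Theta)=0$. Writing $X=\nabla\log g$ and $Y=\nabla\log\sigma$, the chain rule gives
$$E_\gamma'=-\int aW\Theta\left[p(p-1)|X|^2+2p\gamma X\cdot Y+\gamma(\gamma-1)|Y|^2\right]+\frac\gamma t(E_\gamma-E_{\gamma-1}).$$
The bracket equals $\frac\gamma{\gamma-1}|pX+(\gamma-1)Y|^2+\frac{p(p-1+\gamma)}{1-\gamma}|X|^2$, which proves (\ref{id}).

ii) Let $\chi^2=g^p\sigma^{\gamma-1}$ and $N=E_{\gamma-1}-E_\gamma=\int(W-U)\chi^2$. Then $\int U\chi^2=E_\gamma$ and $4\int aU|\nabla\chi|^2=I_\gamma$. By Young's inequality and Lemma \ref{ab},
$$N=-2nt\int a\chi\nabla U\cdot\nabla\chi\le\frac{nt}2\int a\chi^2\frac{|\nabla U|^2}U+2nt\int aU|\nabla\chi|^2\le\frac{N+\kappa E_\gamma}2+\frac{nt}2I_\gamma .$$
This is (\ref{hardy}).
\fin

The choice $\gamma=0$ in (\ref{id}) gives the usual relative entropy identity
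\begin{equation}\label{E0}
E_0(T)+p(p-1)\int_0^TJ_0\,dt=e_0 .
\end{equation}

\pf{Theorem \ref{th2} and Corollary \ref{cor}}
The case $p=1$ is the $L^1$ contraction. Let $1<p<1+\frac1n$. By Lemma \ref{path}, estimate (\ref{avg}) will follow from
\begin{equation}\label{goal}
\int_0^TE_{1-p}\,dt\le CTe_0,\qquad C=C(m,d,p).
\end{equation}
\step{Step 1: The main inequality}
Assume $p\ne2$, and set
$$\gamma=2-p,\qquad\delta=\frac1{n(p-1)}-1>0 .$$
We multiply (\ref{id}) by $t/\gamma$ and bound $tI_\gamma$ from below by (\ref{hardy}). This yields
$$\frac t\gamma E_\gamma'\ge\delta\left(E_{1-p}-E_\gamma\right)-\frac\kappa{n(p-1)}E_\gamma-\frac{p\,t}{(p-1)\gamma}J_\gamma .$$
Integrating in time, we get
\begin{equation}\label{main}
\delta\int_0^TE_{1-p}\,dt\le\frac T\gamma E_\gamma(T)+C\int_0^TE_\gamma\,dt+\frac p{(p-1)\gamma}\int_0^TtJ_\gamma\,dt .
\end{equation}
\step{Step 2: Proof of (\ref{goal})}
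If $p<2$, then $\gamma>0$. Lemma \ref{ab} gives $\sigma\le(1-\kappa)^{-1}$, so $E_\gamma\le CE_0$ and $J_\gamma\le CJ_0$. By (\ref{E0}), the right-hand side of (\ref{main}) is at most $CTe_0$.

If $p>2$, then $\gamma<0$, and the first and last terms on the right of (\ref{main}) are nonpositive. Since $\sigma^{2-p}\le\varepsilon\sigma^{1-p}+C_\varepsilon$, we have $E_\gamma\le\varepsilon E_{1-p}+C_\varepsilon e_0$. A small $\varepsilon$ gives (\ref{goal}).

Finally, (\ref{goal}) is a bound for the positive linear map $w_0/U_0\mapsto w/U$, from $L^p(U_0\,dx)$ to $L^p(T^{-1}U\,dx\,dt)$. If $2<1+\frac1n$, the case $p=2$ thus follows from the Riesz--Thorin theorem.
\step{Step 3: Derivatives}
Suppose that (\ref{avg}) holds for some $p>1$ and $\alpha=1/p$. We apply it, in both orders, to $U$ and a space translate of $U$. Difference quotients then give the gradient bound of Corollary \ref{cor}. Next we apply it to $U$ and $V=\lambda U(\lambda^nt,x)\ge U$, with $\lambda>1$ (the two solutions are ordered because their data are). As $\lambda\to1$, the quotient $(V^{1/p}-u)/(\lambda-1)$ converges in ${\cal D}'(Q)$ to $u/p+ntu_t$. Since $\int u^p=\int U_0$, the bound on $tu_t$ follows.
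\step{Step 4: Optimality}
Let $U$ be a Barenblatt solution shifted in time. Its front moves with positive speed, and $U^n$ vanishes there linearly. At distance $\rho$ from the front, $|u_t|^p$ is therefore of order $\rho^{1/n-p}$. This is not integrable if $p\ge1+\frac1n$, so by Step 3 estimate (\ref{avg}) fails.
\fin

\pf{Theorem \ref{th1}}
\step{Step 1: The line $\alpha p=1$}
Let $p>1$. If $m_c<m\le1$, then Lemma \ref{ab} and (\ref{E0}) give
$$E_{1-p}\le(1-\kappa)^{p-1}E_0\le\left(\frac2{2+nd}\right)^{p-1}e_0 .$$
If $m>1$ and $np\le1$, we take $\gamma=1-p$ in (\ref{id}) and (\ref{hardy}), and obtain
$$E_{1-p}'\le(p-1)\left(n-\frac1p\right)I_{1-p}+\frac{(p-1)\kappa}tE_{1-p}\le\frac{(p-1)\kappa}tE_{1-p}.$$
Together with (\ref{goal}), this gives
$$E_{1-p}(T)\le2^{(p-1)\kappa}\,\frac2T\int_{T/2}^TE_{1-p}\,dt\le Ce_0 .$$
So (\ref{linlip}) holds in both cases.
\step{Step 2: Interpolation}
By Lemma \ref{quad}, (\ref{linlip}) also holds on $K_{|n|}$. For fixed $U$ and $t$, it is a weighted bound for the linear map $w_0\mapsto w(t)$. By the Stein--Weiss theorem \cite{SW}, the logarithm of the best constant is a convex function of $(\alpha,1/p)$. Hence (\ref{linlip}) holds on the convex hull, uniformly in $U$, $t$ and $L$. The hull is contained in $\{\alpha\le1\le\alpha p\}$, so Lemma \ref{path} applies. For $m\neq1$ and $|n|\le\alpha\le1$, the hull contains $(\alpha,1/\alpha)$ and $(\alpha,P_+(\alpha))$, and therefore the segment between them.
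\fin

\section{Classification of the contractions}

We write $z=(u,v)$, $Z=(U,V)$ and $A(z)={\rm diag}(u^n,v^n)$. Condition (\ref{crit}) then reads $D^2\Phi[\xi,A\xi]\ge0$. For smooth $\Phi$ and smooth positive solutions on $\T$,
\begin{equation}\label{diss}
\int\nabla\Phi(Z)\cdot Z_t=-\sum_i\int D^2\Phi(Z)[\partial_iZ,A(Z)\partial_iZ].
\end{equation}
If $\Phi$ is convex and vanishes on the diagonal, then $\Phi(u,v)\le\frac{v-u}{M+1-u}\Phi(u,M+1)$ for $u\le v\le M$. By symmetry,
\begin{equation}\label{linb}
\Phi(u,v)\le C_M|u-v|\quad\mbox{on}\quad[0,M]^2 .
\end{equation}

\begin{lem}\label{rank}{\bf (Hessians of rank one)}\\
Let $m\ne1$ and let $\Phi$ satisfy (\ref{crit}). Assume that $D^2\Phi=\mu\,\nu\otimes\nu$ in $\{0<u<v\}$, where $\mu\ge0$ is a measure and $\nu$ is a continuous vector field whose two components do not vanish. Then $\mu=0$.
\end{lem}

\pf{Lemma \ref{rank}}
The vectors $\nu$ and $A\nu$ are linearly independent. Near any point, there is thus a constant $\xi$ with $(\nu\cdot\xi)(A\nu\cdot\xi)<0$. Then (\ref{crit}) gives $\mu\le0$ near this point.
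\fin

\pf{Theorem \ref{th3}}
\step{Step 1: Necessity in i)}
Let $\Phi$ be a contraction. By Lemma \ref{per} it is also one on $\T$. Letting $t\to\infty$, we see that $\Phi$ satisfies Jensen's inequality for all smooth positive $Z_0$. So $\Phi$ is convex.

Take $L=2\pi$ and $Z_0=z+\varepsilon\xi\cos x_1$. For almost every $z$, the function $\Phi$ is differentiable at $Z_0(x)$ for almost every $x$. Convexity then gives $\int\nabla\Phi(Z_0)\cdot(Z(t)-Z_0)\le0$, and hence $\int\nabla\Phi(Z_0)\cdot Z_t(0)\le0$. We integrate this in $z$ against $0\le\zeta\in C_c^\infty((0,\infty)^2)$, with $\varepsilon$ small. Applying (\ref{diss}) to mollifications of $\Phi$, which converge in $W^{1,1}_{loc}$, we obtain
$$\left\langle D^2\Phi[\xi,A\xi],\ \int_\T\zeta(\,\cdot-\varepsilon\xi\cos x_1)\sin^2x_1\,dx\right\rangle\ge0 .$$
The limit $\varepsilon\to0$ gives (\ref{crit}).
\step{Step 2: Sufficiency in i)}
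By (\ref{linb}) and Lemma \ref{per}, it is enough to consider smooth positive solutions on $\T$. Let $\Phi_\delta$ be the mollification of $\Phi$ at scale $\delta$, and $H=D^2\Phi_\delta\ge0$. On the range of $Z$ we have $|\nabla\Phi_\delta|\le C$ and $|H|\le C/\delta$. The matrix $A$ is locally Lipschitz. So (\ref{crit}) and the Cauchy--Schwarz inequality for the nonnegative matrix measure $D^2\Phi$ give
$$H[\xi,A\xi]\ge-C\delta|\xi|\,({\rm tr}\,H)^{1/2}H[\xi,\xi]^{1/2}\ge-C\delta^{1/2}\left(|\xi|^2+H[\xi,\xi]\right).$$
Moreover $\sum_i\int H(Z)[\partial_iZ,\partial_iZ]=-\int\nabla\Phi_\delta(Z)\cdot\Delta Z\le C$ on bounded time intervals. By (\ref{diss}), $\frac d{dt}\int\Phi_\delta(Z)\le C\delta^{1/2}$, and we let $\delta\to0$.
\step{Step 3: Proof of ii)}
Sufficiency follows from Lemmas \ref{quad} and \ref{path}. For necessity, we pass to $\T$ by Lemma \ref{per} and take $V_0=U_0+\varepsilon w_0$ with $w_0>0$. The limit $\varepsilon\to0$ gives (\ref{linlip}) with $C=1$, and Lemma \ref{quad} applies.
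\step{Step 4: A monotone quantity}
Let $n\ge1$ and let $\Phi$ be a contraction. By symmetry we work in $\{0<u<v\}$, where we set $\psi=-(\Phi_u+\Phi_v)\in L^\infty_{loc}$. For $r>0$, convexity gives
$$\Phi\left((1-\varepsilon)z+(r,r)\right)\le(1-\varepsilon)\Phi(z)+\varepsilon\Phi(r/\varepsilon,r/\varepsilon)\le\Phi(z).$$
Letting $\varepsilon\to0$, we find $\psi\ge0$. Convexity and (\ref{linb}) also give, for $v\le M$,
\begin{equation}\label{psi}
u\,\psi(u,v)\le\Phi(0,v-u)-\Phi(u,v)\le C_M(v-u)\quad\mbox{a.e.}
\end{equation}
With $\xi=(1,1)$, condition (\ref{crit}) reads $(u^n\partial_u+v^n\partial_v)\psi\le0$. Let $z_r=(u_r,v_r)$ be the flow of the field $-(u^n,v^n)$ starting from $z$. As $n\ge1$, it remains in $\{0<u<v\}$ for all $r>0$. The field is constant in the coordinates $\int u^{-n}du$ and $\int v^{-n}dv$. Therefore, for each $r>0$,
\begin{equation}\label{mono}
\psi(z)\le\psi(z_r)\quad\mbox{for a.e. }z .
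\end{equation}
\step{Step 5: Proof of iii)}
We claim that $\psi=0$. If $n>1$, then $u_r^{1-n}=u^{1-n}+(n-1)r$, and likewise for $v_r$. So $v_r/u_r\to1$ as $r\to\infty$, and the claim follows from (\ref{psi}) and (\ref{mono}).

If $n=1$, then $z_r=e^{-r}z$. As $r\to\infty$, the functions $e^r\Phi(e^{-r}z)$ decrease to a convex function $\Phi^0$. It is homogeneous of degree one, vanishes on the diagonal and satisfies (\ref{crit}). By (\ref{mono}), $\psi\le-(\Phi^0_u+\Phi^0_v)$. Homogeneity implies $D^2\Phi^0=\mu\,\nu\otimes\nu$ with $\nu=(v,-u)$. By Lemma \ref{rank}, $\Phi^0$ is affine in $\{0<u<v\}$, hence a multiple of $v-u$ there. Again $\psi=0$.

Thus $\Phi$ depends only on $v-u$ in $\{0<u<v\}$. Lemma \ref{rank} with $\nu=(1,-1)$ shows that $\Phi=c_+(v-u)$ there. The converse is the $L^1$ contraction.
\fin

\section{Failure of the Lipschitz estimate}

We linearize around the classical solutions with quadratic pressure (see \cite{V}). Let $n\ne0$ and $1\le j\le d$, and write $x=(y,y')\in\R^j\times\R^{d-j}$. Set $c_j=j+\frac2n$ and
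$$\bar U(t,x)=\left(b(t)|y|^2\right)^{1/n},\qquad b(t)=\frac1{1-2c_jt},\qquad\tau(t)=\int_0^tb .$$
Then $\bar U$ solves (\ref{pme}) in $G=\{y\ne0\}$, on the maximal interval $[0,T_*)$ where $0<b<\infty$. We have $b=e^{2c_j\tau}$, and $\tau\to\infty$ as $t\to T_*$.

\begin{lem}\label{app}{\bf (Approximation by integrable solutions)}\\
Let $0\le U_0^k\le V_0^k$ belong to $C_c(G)$. Assume that $U_0^k$ increases to $\bar U_0$ in $G$, and that $V_0^k\le\lambda_k\bar U_0$ with $\lambda_k\to1$. Then $U^k$ and $V^k$ converge to $\bar U$ locally uniformly in $[0,T_*)\times G$.
\end{lem}

\pf{Lemma \ref{app}}
A solution with datum in $C_c(G)$ below $\lambda\bar U_0$ stays below $\lambda\bar U(\lambda^nt,x)$. Indeed, it is the limit of the solutions with zero boundary values on large balls $B_R$. For $n>0$, we compare these with $\lambda\bar U(\lambda^nt,x)$ in $B_R$, where the latter is a solution. For $n<0$, we compare in $B_R\cap\{|y|>\delta\}$ with $\delta$ small, using that $\bar U\to\infty$ as $y\to0$.

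Thus $U^k$ increases to some $U^\infty\le\bar U$. This limit does not depend on the sequence. Indeed, if $\tilde U_0^l$ is another one, then $\min(U_0^k,\tilde U_0^l)\to\tilde U_0^l$ as $k\to\infty$, so $\tilde U^l\le U^\infty$ by (S). Consequently $U^\infty$ has the symmetries of $\bar U_0$: orthogonal maps in $y$, translations in $y'$, and $U\mapsto\lambda^{-2/n}U(t,\lambda x)$. Hence $U^\infty=\beta(t)|y|^{2/n}$. Passing to the limit in the weak formulation in $G$, we find that $\beta$ solves the same ordinary differential equation as $b^{1/n}$, with $\beta(0)=1$. So $U^\infty=\bar U$. We conclude by Dini's theorem and the bounds $U^k\le V^k\le\lambda_k\bar U(\lambda_k^nt,x)$.
\fin

\pf{Theorem \ref{th4}}
We assume that (\ref{lip}) holds with some constant $C$.
\step{Step 1: Test functions}
Let $\ell=\theta-j/p$ and $d\mu=|y|^{-j}dx$. Fix a nonzero $\zeta_0\in C_c^\infty(\R\times\R^{d-j})$ with $0\le\zeta_0\le1$. For large $N$, set
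$$\zeta(x)=\zeta_0\left(N^{-1}\log|y|,\ e^{-N^2}y'\right),\qquad\Sigma=\supp\zeta .$$
Then $\int\zeta^2d\mu=\omega\,\mu(\Sigma)$, with $\omega>0$ independent of $N$. With $\Lambda=(\ell+2)(\ell+j)$, we have
\begin{equation}\label{test}
|y|^2\Delta\left(|y|^{-\ell-j}\zeta\right)=|y|^{-\ell-j}\left(\Lambda\zeta+O(N^{-1})1_\Sigma\right).
\end{equation}
\step{Step 2: Proof that $\Lambda_j\le0$}
We choose $U_0^k$ as in Lemma \ref{app}, and $V_0^k=U_0^k+k^{-1}|y|^\ell\zeta$. Fix $t_1<T_*$. The function $w^k=k(V^k-U^k)\ge0$ solves $w^k_t=\Delta(a^kw^k)$, where
$$a^k=\int_0^1\left(U^k+r(V^k-U^k)\right)^ndr\longrightarrow b|y|^2\quad\mbox{uniformly on }[0,t_1]\times\Sigma .$$
Let $v^k=|y|^{-\ell}w^k$. Since $\bar U^{\alpha-1}=b^{-\theta/2}|y|^{-\theta}$, multiplying (\ref{lip}) by $k/\alpha$ gives, uniformly for $t\le t_1$ as $k\to\infty$,
$$b^{-\theta/2}\|v^k(t)\|_{L^p(\Sigma,\mu)}\le(C+o(1))\,\mu(\Sigma)^{1/p}.$$
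By H\"older's inequality,
\begin{equation}\label{vb}
\int_\Sigma v^k(t)\,d\mu\le(C+o(1))\,b^{\theta/2}\mu(\Sigma).
\end{equation}
Let $F_k=\mu(\Sigma)^{-1}\int v^k\zeta\,d\mu=\mu(\Sigma)^{-1}\int w^k|y|^{-\ell-j}\zeta\,dx$. Then $F_k(0)=\omega$, and (\ref{test}) and (\ref{vb}) give
$$F_k'=\Lambda bF_k+O(N^{-1})+o(1),\qquad F_k\le(C+o(1))\,b^{\theta/2}.$$
We integrate, and let $k\to\infty$ and then $N\to\infty$. This yields $\omega e^{\Lambda\tau(t_1)}\le Ce^{\theta c_j\tau(t_1)}$. As $t_1\to T_*$, we obtain $\Lambda_j=\Lambda-\theta c_j\le0$.
\step{Step 3: Cases a), b), c), and d) for $m<m_c$}
We have
$$\Lambda_1=\left(\theta+1-\frac1p\right)^2+1-\frac1p-\frac{4(1-\alpha)}{n^2}.$$
This is positive if $\alpha\ge1$ and $(\alpha,p)\neq(1,1)$, which covers a). It is also positive if $n\ge2$ and $1/p\le\alpha<1$, because then $\theta>0$ and $4(1-\alpha)/n^2\le1-1/p$. It remains in b) to exclude $\alpha p<1$. For this we take $U=0$ and a shifted Barenblatt solution $V$, for which $\int V^{\alpha p}\ge\|V\|_{L^\infty}^{\alpha p-1}\int V_0\to\infty$ as $t\to\infty$.

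If $\alpha p=1$ and $p>1$, then
$$\Lambda_j=\left(1-\frac1p\right)c_j\left(2-\frac{c_j}p\right),$$
which is positive when $0<c_j<2p$. The choice $j=1$ gives c). If $m<m_c$, then $d>2/|n|$. The smallest integer $j>2/|n|$ satisfies $j\le d$ and $0<c_j\le1$, which gives d).
\step{Step 4: Case d) for $m=m_c$}
Here $n=-2/d$, and we use instead the bounded solution $\bar U=a^{-d/2}$ with $a=|x|^2+e^{2dt}$. Let $w_0\in C_c^\infty$ with $0\le w_0\le\bar U_0$. By truncation, (S) and Fatou's lemma, (\ref{lip}) holds for the data $\bar U_0$ and $\bar U_0+\varepsilon w_0$. The second solution lies between $\bar U$ and $(1+\varepsilon)\bar U((1+\varepsilon)^nt,x)$. As $\varepsilon\to0$, the difference quotients therefore converge along a subsequence to a smooth solution $w\ge0$ of (\ref{lin}), which satisfies (\ref{linlip}) on $\R^d$ along $\bar U$.

The function $h=\frac12\log a-td\ge0$ satisfies $h_t+a\Delta h=(d+2)e^{-2h}-2$. So $\phi=(2T-2t-h)_+$ has compact support in $x$, vanishes at $t=T$, and satisfies $\phi_t+a\Delta\phi\ge-(d+2)e^{-2h}$. Testing (\ref{lin}) with $\phi$, we get
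$$\int w_0\,(2T-h(0))_+\le(d+2)\int_0^T\!\!\int we^{-2h}.$$
With $p'=p/(p-1)$, the integral $\int\bar Ue^{-2p'h}\,dx=\int(1+|x|^2)^{-d/2-p'}dx$ is finite and independent of $t$. We use H\"older's inequality and (\ref{linlip}), divide by $T$, and let $T\to\infty$. This gives
$$\int w_0\le C'\left(\int\bar U_0^{1-p}w_0^p\right)^{1/p}\le C'\left(\int w_0\right)^{1/p},$$
with $C'$ independent of $w_0$. This is impossible, since $p>1$ and $\int\bar U_0=\infty$.
\fin

\begin{thebibliography}{99}
\small
\bibitem{AB} D. G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), 103--105.
\bibitem{B} Ph. B\'enilan, A strong regularity $L^p$ for solution of the porous media equation, in Contributions to Nonlinear Partial Differential Equations, Pitman, 1983.
\bibitem{BC} Ph. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
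\bibitem{BCP} Ph. B\'enilan, M. G. Crandall, M. Pierre, Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values, Indiana Univ. Math. J. 33 (1984), 51--87.
\bibitem{CJM} G. Chmaycem, M. Jazar, R. Monneau, A new contraction family for porous medium and fast diffusion equations, arXiv:1406.6588.
\bibitem{HP} M. A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985), 145--158.
\bibitem{HL} F. Huang, Z. Liu, Sharp Wasserstein contractivity exponents for the porous medium equation in several dimensions, arXiv:2611.37490.
\bibitem{MMP} P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, J. Math. Pures Appl. 84 (2005), 1235--1260.
\bibitem{M} R. Monneau, The method of differential contractions, C. R. Math. Acad. Sci. Paris 353 (2015), 143--147.
\bibitem{O} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, Comm. Partial Differential Equations 26 (2001), 101--174.
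\bibitem{OW} F. Otto, M. Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance, SIAM J. Math. Anal. 37 (2005), 1227--1255.
\bibitem{S} P. E. Sacks, Continuity of solutions of a singular parabolic equation, Nonlinear Anal. 7 (1983), 387--409.
\bibitem{SW} E. M. Stein, G. Weiss, Interpolation of operators with change of measures, Trans. Amer. Math. Soc. 87 (1958), 159--172.
\bibitem{V} J. L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
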